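\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CHAT}{\widehat{\CC}}
\DeclareMathOperator{\el}{EL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{area}

\title[The extremal length systole of the cube by hand]{The extremal length systole of the punctured cube, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, free of numerical computation, of the theorem of Dobchies and Fortier Bourque that determines the extremal length systole of the cube punctured at its vertices. The competing curves are sorted by how they partition the vertices, and the formula for the systole is read off from a Schwarz--Christoffel octagon. The argument also shows that, among simple closed curves, the face curves attain the second smallest extremal length.
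\end{abstract}

\maketitle

\section{Introduction}

The \emph{extremal length systole} of a Riemann surface is the infimum of the extremal lengths of its essential closed curves, that is, of the closed curves that cannot be shrunk to a point or a puncture. Few of its values are known. Fortier Bourque, Mart\'inez-Granado and Vargas Pallete found it for the punctured octahedron and the Bolza surface \cite{Bolza}, and Dobchies and Fortier Bourque then treated the cube \cite{Cube}.

This paper gives a simpler proof of the latter result \cite[Theorem 1.1]{Cube}. Let $X$ be the surface of a cube with the eight vertices removed. An \emph{edge curve} is the boundary of a thin neighborhood of a closed edge, and a \emph{face curve} is defined likewise. Curves are unoriented and considered up to homotopy in $X$.

\begin{thm}[Dobchies--Fortier Bourque] \label{thm:main}
The essential closed curves of least extremal length in $X$ are exactly the $12$ edge curves. Their extremal length equals
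\begin{equation} \label{eq:main}
\inf_{r<0} \frac{4\int_0^{5-2\sqrt6} \sqrt{|F_r(z)|}\,dz}{\min\left( \int_r^0 \sqrt{|F_r(z)|}\,dz,\ \int_{5-2\sqrt6}^{5+2\sqrt6} \sqrt{|F_r(z)|}\,dz \right)},
\end{equation}
where
\[
F_r(z) = \frac{z-r}{z(z^2-10z+1)(3z^2+2z+3)}.
\]
\end{thm}

\subsection*{The general strategy}

As in \cite{Bolza} and \cite{Cube}, we look for a number that separates the edge curves from their competitors. Ours is
\begin{equation} \label{eq:m}
m := \frac{4\,M(2,1)}{M(2,\sqrt3)},
\end{equation}
where $M$ is the arithmetic-geometric mean. It is about $3.1268$, but no decimal approximation enters the proof.

\begin{thm} \label{thm:gap}
The edge curves have extremal length less than $m$. Every other essential simple closed curve in $X$ has extremal length at least $m$, and the face curves attain this bound.
\end{thm}

In \cite{Cube}, the lower bound for the competitors is $2.890358$. It comes from a study of vertex-to-vertex geodesics on the flat cube, a classification of the short simple closed curves in that metric, and separate estimates for the four types of competitors that are too short for the flat metric to exclude. The edge curves are handled there by analyzing the possible critical graphs of the extremal quadratic differential. Interval arithmetic is used both to establish \eqref{eq:main} and to compare the curves. None of these steps is needed here. On the other hand, we do not recover the numerical enclosure of the systole that \cite{Cube} gives in addition to Theorem~\ref{thm:main}.

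\subsection*{Outline of the proof}

A simple closed curve splits the vertices into two sets, and this partition is all that we use to bound its extremal length from below. Two distinct curves with the same partition cross at least four times, so by Minsky's inequality they cannot both be short. It therefore suffices to understand one curve per partition. Most partitions are covered by a single example on a four-times-punctured sphere, because they separate the ends of a face diagonal from a pair of antipodal vertices. Up to symmetry, only three partitions remain besides that of an edge curve. The four examples are computed by one formula in Section~\ref{sec:explicit}, and the lower bound is deduced in Section~\ref{sec:lower}.

In Section~\ref{sec:edge}, we integrate $\sqrt{F_r}$ on a double cover of the upper half-plane. This produces a right-angled octagon in which a cylinder around the edge is visible, and the cylinder fills the surface when the two integrals in the denominator of \eqref{eq:main} agree. After rescaling, these integrals become elliptic as $r\to-\infty$. The inequality of arithmetic and geometric means then implies that they agree for some $r<0$, and the same calculation gives the upper bound $m$.

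Several ingredients are borrowed. The family $F_r$, the quotient by a half-turn that leads to it, and the condition that the two integrals agree are from \cite[Section 4]{Cube}. The face curves and the curves in case (3) of Proposition~\ref{prop:models} were computed with power maps in \cite[Section 3]{Cube}, following the method of \cite{Bolza}. Minsky's inequality is applied to particular pairs of curves crossing four times in \cite[Section 6]{Cube}. Our use of it is akin to the theorem of Fanoni and Parlier that hyperbolic systoles cross at most twice \cite{FP}. Finally, the four-point bounds are instances of Teichm\"uller's classical problem on rings separating two pairs of points; see \cite{Schiffer,SV}.

\section{Background} \label{sec:background}

We state here the four general results that we quote. None of them is specific to the cube. Throughout, $P\subset\CHAT$ is a finite set with at least four points and $Y=\CHAT\setminus P$.

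\subsection*{Extremal length}

The \emph{extremal length} of a closed curve $\gamma$ in $Y$ is
\[
\el(\gamma,Y)=\sup_\rho \frac{\ell_\rho(\gamma)^2}{\area(\rho)}.
\]
Here $\rho$ ranges over the Borel conformal metrics of finite positive area, and $\ell_\rho(\gamma)$ is the infimum of the $\rho$-lengths of the curves homotopic to $\gamma$ in $Y$. Filling in punctures enlarges the homotopy class, so
\begin{equation} \label{eq:fill}
\el(\gamma,\CHAT\setminus P)\geq \el(\gamma,\CHAT\setminus Q) \quad\text{if } Q\subseteq P.
\end{equation}
A simple closed curve is essential precisely when it has at least two punctures on each side. The next result lets us disregard non-simple curves.

\begin{thm}[{\cite[Lemma 3.1 and Theorem 3.2]{Bolza}}] \label{thm:simple}
The extremal length systole of $Y$ is attained, and every curve attaining it is homotopic to a simple closed curve.
\end{thm}

\subsection*{The theorem of Jenkins}

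A \emph{cylinder} of circumference $L$ and height $H$ for a quadratic differential $q$ is an embedded annulus with a conformal coordinate $\xi$, ranging over $\{0<\im\xi<H\}/L\ZZ$, in which $q=d\xi^2$. We use the length-area part of Jenkins's theorem.

\begin{thm}[{\cite{Jenkins}; see also \cite{Strebel}}] \label{thm:jenkins}
Let $q$ be a meromorphic quadratic differential on $\CHAT$ whose poles are simple and lie in $P$. Suppose that $q$ has a cylinder in $Y$ of circumference $L$ and height $H$ whose core curve $\alpha$ is essential. Then $\el(\alpha,Y)\leq L/H$, with equality if the complement of the cylinder has zero area.
\end{thm}

\subsection*{Minsky's inequality}

Write $i(\alpha,\gamma)$ for the least number of crossings between curves homotopic to $\alpha$ and $\gamma$.

\begin{thm}[{\cite[Lemma 5.1]{Minsky}}] \label{thm:minsky}
Any two essential simple closed curves $\alpha$ and $\gamma$ in $Y$ satisfy $\el(\alpha,Y)\el(\gamma,Y)\geq i(\alpha,\gamma)^2$.
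\end{thm}

\subsection*{Elliptic integrals}

The arithmetic-geometric mean of two positive numbers is symmetric, is homogeneous of degree one, and satisfies
\begin{equation} \label{eq:step}
M(x,y)=M\left(\tfrac{x+y}{2},\sqrt{xy}\right).
\end{equation}
If $x\neq y$, then $\sqrt{xy}<M(x,y)<(x+y)/2$. In particular, $M(2,1)<3/2$ and $M(2,\sqrt3)>\sqrt3$, so that
\begin{equation} \label{eq:msmall}
m^2<12.
\end{equation}
All our integrals are evaluated with Gauss's formula \cite[Theorem 1.1]{AGM}:
\begin{equation} \label{eq:gauss}
\int_{-\pi/2}^{\pi/2}\frac{d\theta}{\sqrt{x^2\cos^2\theta+y^2\sin^2\theta}}=\frac{\pi}{M(x,y)}.
\end{equation}

\section{Explicit calculations} \label{sec:explicit}

We begin by placing the cube on the Riemann sphere in three ways, which also appear in \cite{Cube}. Put
\[
B=5-2\sqrt6,\qquad C=5+2\sqrt6,\qquad W=\frac{-1+2\sqrt2\,i}{3},
\]
so that $0,B,C,W,\overline W$ are the roots of the denominator
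\[
G(z):=z(z^2-10z+1)(3z^2+2z+3)
\]
of $F_r$.

\begin{lem} \label{lem:coordinates}
Given a face, a vertex or an edge of the cube, there is a conformal coordinate $w$ identifying the cube with $\CHAT$ in which, respectively:
\begin{itemize}
\item[(F)] the vertices are given by $w^4=(2\pm\sqrt3)^2$, and those of the chosen face correspond to the minus sign;
\item[(V)] the vertices are given by $w^3\in\{0,-1,8,\infty\}$, the chosen vertex is $0$, its neighbors satisfy $w^3=-1$, and its antipode is $\infty$;
\item[(E)] the vertices are given by $w^2\in\{B,C,W,\overline W\}$, and the chosen edge is $[-\sqrt B,\sqrt B]$.
\end{itemize}
\end{lem}

\begin{proof}
The planes of symmetry cut the cube and its circumscribed sphere into $48$ triangles each. Map one flat triangle conformally onto the corresponding spherical one, matching the corners, and extend by reflection. The result is a conformal homeomorphism that fixes the vertices and takes each edge to its radial projection.

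Now project stereographically so that the center of the chosen face, vertex or edge goes to $0$. A point at angle $\theta$ from this center has $|w|^2=(1-\cos\theta)/(1+\cos\theta)$, and $\arg w$ is its longitude. For a face, the vertices have $\cos\theta=\pm1/\sqrt3$ and form two aligned squares with $|w|^2=2\mp\sqrt3$. For a vertex, the six vertices off the axis have $\cos\theta=\pm1/3$ and form two oppositely placed equilateral triangles with $|w|^2=1/2$ and $|w|^2=2$; we then scale by $\sqrt2$. In both cases a rotation gives the stated form. For an edge, rotate so that it lies along $\RR$. Four vertices are then real with $\cos\theta=\pm\sqrt{2/3}$, so that $w^2=5\mp2\sqrt6$. The other four lie on the equator, at $(\pm1\pm i\sqrt2)/\sqrt3$.
\end{proof}

\subsection{Curves between two stars}

Let $n\geq2$ be an integer, and let $u\neq0$ and $v>\max(u,0)$ be real. Let $I$ be the closed segment between $0$ and $u$. Denote its length by $x=|u|$ and its distance to $v$ by $y=v-\max(u,0)$. The preimages of $I$ and $[v,\infty]$ under $w\mapsto w^n$ are two stars with $n$ legs each, and their complement is an annulus. Let $\alpha$ be its core curve.

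\begin{lem} \label{lem:stars}
Let $Q$ consist of the $2n$ points where $w^n\in\{u,v\}$, with or without the points $0$ and $\infty$. Then
\[
\el(\alpha,\CHAT\setminus Q)=2n\,\frac{M(\sqrt{x+y},\sqrt x)}{M(\sqrt{x+y},\sqrt y)}.
\]
\end{lem}

\begin{proof}
Write $I=[e_1,e_2]$ and let $\phi=dz^2/(z(z-u)(z-v))$. The Schwarz--Christoffel map $\int\sqrt\phi$ takes the upper half-plane onto a rectangle whose horizontal sides correspond to $I$ and $[v,\infty]$. By \eqref{eq:gauss} and the substitutions $z=e_1+x\sin^2\theta$ and $z=v-y\sin^2\theta$, its width and height are
\[
l=\int_{e_1}^{e_2}\sqrt{|\phi|}=\frac{\pi}{M(\sqrt{x+y},\sqrt y)},\qquad
H=\int_{e_2}^{v}\sqrt{|\phi|}=\frac{\pi}{M(\sqrt{x+y},\sqrt x)}.
\]
By reflection, the complement of $I\cup[v,\infty]$ is a cylinder for $\phi$ of circumference $2l$ and height $H$. Its preimage under $z=w^n$ is a cylinder of circumference $2nl$ and height $H$ for the pull-back
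\[
\frac{n^2w^{n-2}\,dw^2}{(w^n-u)(w^n-v)}.
\]
Since $n\geq2$, this differential has no pole at $0$ or $\infty$, so the equality case of Theorem~\ref{thm:jenkins} applies.
\end{proof}

\subsection{Four model curves}

\begin{prop} \label{prop:models}
Let $S_1$ and $S_2$ be disjoint sets of vertices of the cube, of one of the following kinds:
\begin{enumerate}
\item the ends of a face diagonal, and an antipodal pair;
\item the ends of one diagonal of a face, and the ends of its other diagonal;
\item a vertex with its three neighbors, and the other four vertices;
\item the vertices of a face, and the other four vertices.
\end{enumerate}
On the cube punctured only at $S_1\cup S_2$, there is a simple closed curve that separates $S_1$ from $S_2$ and has extremal length $m$, $4$, $12/m$ or $m$, respectively. These values all lie in $[m,16/m]$. In case \textup{(4)} the curve is a face curve.
\end{prop}

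\begin{proof}
We apply Lemma~\ref{lem:stars} four times.

(1) Use (V) to put $S_2$ at $\{0,\infty\}$. The ends of a face diagonal are at even distance in the edge graph, so the two points of $S_1$ have the same value of $w^3$. After multiplying by a constant, they are $e^{\pm i\pi/3}$. The map $w\mapsto\sqrt3\,(w-1)/(w+1)$ now sends $S_1$ to $\{\pm i\}$ and $S_2$ to $\{\pm\sqrt3\}$. Taking $(n,u,v)=(2,-1,3)$ gives $4M(2,1)/M(2,\sqrt3)=m$.

(2) A constant multiple of (F) puts $S_1$ at $\{\pm i\}$ and $S_2$ at $\{\pm1\}$. Taking $(n,u,v)=(2,-1,1)$ gives $4$.

(3) Use (V) and $(n,u,v)=(3,-1,8)$. By \eqref{eq:step}, we have $M(3,1)=M(2,\sqrt3)$ and $M(4,2)=M(3,\sqrt8)$, so the value is
\[
\frac{6M(3,1)}{M(3,\sqrt8)}=\frac{6M(2,\sqrt3)}{2M(2,1)}=\frac{12}{m}.
\]

(4) Use (F) and $(n,u,v)=(4,(2-\sqrt3)^2,(2+\sqrt3)^2)$. The core curve is the unit circle, which is a face curve, and $y=8\sqrt3$. Applying \eqref{eq:step} to $M(2+\sqrt3,2-\sqrt3)$ and to $M(4,2\sqrt3)$, we find
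\[
\frac{8M(2+\sqrt3,2-\sqrt3)}{M\big(2+\sqrt3,\sqrt{8\sqrt3}\big)}=\frac{8M(2,1)}{M(4,2\sqrt3)}=m.
\]

The values lie in $[m,16/m]$ by \eqref{eq:msmall}.
\end{proof}

\section{The edge curves} \label{sec:edge}

By symmetry, all the edge curves have the same extremal length $E$. We show in this section that $E$ is given by \eqref{eq:main} and that $E<m$.

For $r<0$, let $q_r=F_r(z)\,dz^2$. This differential has simple poles at $0,B,C,W,\overline W$ and a simple zero at $r$. It has no other zeros or poles, even at $\infty$. The points $0,B,C,r$ cut $\RR\cup\{\infty\}$ into four arcs, on which $q_r$ is alternately positive and negative, starting with $q_r>0$ on $(0,B)$. The lengths of these arcs are
\[
a=\int_0^B\sqrt{|q_r|},\quad b=\int_B^C\sqrt{|q_r|},\quad c=\int_{\RR\setminus[r,C]}\sqrt{|q_r|},\quad d=\int_r^0\sqrt{|q_r|}.
\]
We write $a(r)$, $b(r)$, $d(r)$ when $r$ varies. In this notation, \eqref{eq:main} is the infimum of $4a/\min(b,d)$.

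\subsection{A cylinder from an octagon}

\begin{lem} \label{lem:octagon}
For every $r<0$, there is an open topological disk $\Delta$ with $[0,B]\subset\Delta\subset\CC\setminus\{C,W,\overline W\}$ such that $\Delta\setminus[0,B]$ is a cylinder for $q_r$ of circumference $2a$ and height $h=\min(b,d)$. If $b=d$, then the complement of $\Delta$ has zero area.
\end{lem}

\begin{proof}
The map $p(\zeta)=(W-\overline W\zeta^2)/(1-\zeta^2)$ is a double cover of the upper half-plane by the unit disk $\DD$, branched over $W$. The branching cancels the pole at $W$. Thus $p^*q_r=g(\zeta)\,d\zeta^2$, where $g$ is an even rational function without zeros or poles in $\DD$. Let $\Phi$ be a primitive of $\sqrt g$ on $\DD$. Since $g(0)\neq0$, the function $\sqrt g$ is even, so $\Phi(\zeta)+\Phi(-\zeta)$ is constant.

On $\partial\DD$, the function $g$ has simple poles over $0,B,C$ and simple zeros over $r$. Hence $\Phi$ extends continuously to $\overline\DD$ and maps $\partial\DD$ to a closed polygonal path, which turns left by a right angle at each pole and right by a right angle at each zero. As $\partial\DD$ covers $\RR\cup\{\infty\}$ twice, the side lengths are $a,b,c,d,a,b,c,d$. Start at a preimage of $0$. For a suitable choice of sign and additive constant in $\Phi$, the successive corners are then
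\[
0,\quad a,\quad a+ib,\quad a-c+ib,\quad a-c+i(b+d),\quad -c+i(b+d),\quad -c+id,\quad id;
\]
see Figure~\ref{fig:octagon}. We will not need to know that this path is simple.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[gray!25] (0,0) rectangle (3,1);
\draw[thick] (0,0) -- node[below]{$a$} (3,0) -- node[right]{$b$} (3,1.6)
 -- node[above]{$c$} (2,1.6) -- node[pos=0.7,right]{$d$} (2,2.6)
 -- node[above]{$a$} (-1,2.6) -- node[left]{$b$} (-1,1)
 -- node[below]{$c$} (0,1) -- node[pos=0.7,left]{$d$} (0,0);
\draw[dashed] (0,1) -- (3,1);
\node at (1.5,0.5) {$R$};
\fill (1,1.3) circle (1.3pt) node[above]{$\Phi(0)$};
\end{tikzpicture}
\caption{The path $\Phi(\partial\DD)$ when $d<b$.}
\label{fig:octagon}
\end{figure}

Let $R=[0,a]\times[0,h)\subset\CC$. The part of the path below height $h$ consists of the three sides of $R$, each traced once. Its winding number is therefore $1$ in the interior of $R$, and $0$ at the points below height $h$ that are not in $R$. By the argument principle, $\Phi|_\DD$ takes each value of the first kind exactly once and omits those of the second kind. Being an open map, it also omits the three sides of $R$. So $\Phi$ restricts to a bijection from
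\[
U=\{\zeta\in\overline\DD : \im\Phi(\zeta)<h\}
\]
onto $R$, which is a homeomorphism because $\overline\DD$ is compact.

The first and fifth corners come from opposite points of $\partial\DD$, whence
\begin{equation} \label{eq:central}
\im\Phi(\zeta)+\im\Phi(-\zeta)=b+d\geq 2h \quad\text{for all }\zeta\in\overline\DD.
\end{equation}
It follows that $U$ and $-U$ are disjoint, so $p$ is injective on $U$ and $W\notin p(U)$. Thus $p\circ\Phi^{-1}$ identifies $R$ with a relatively open subset of the closed upper half-plane and pulls $q_r$ back to $d\xi^2$. It sends the bottom side onto $[0,B]$, the vertical sides into $(r,0]$ and $[B,C)$, and the interior into the open half-plane.

Let $\Delta$ be the union of $p(U)$ and its complex conjugate. This is the double of $R$ along its three sides, an open disk. Removing $[0,B]$ leaves two rectangles joined along their vertical sides, which is the required cylinder. If $b=d$, then \eqref{eq:central} shows that $U\cup(-U)$ is all of $\overline\DD$ except for the level set $\{\im\Phi=h\}$, which has zero area.
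\end{proof}

\begin{cor} \label{cor:edge}
For every $r<0$ we have $E\leq 4a/\min(b,d)$, with equality if $b=d$.
\end{cor}

\begin{proof}
Use the coordinate (E) and set $z=w^2$. Since $\Delta$ contains $0$ but not $\infty$, its preimage is a disk. This disk contains the edge $[-\sqrt B,\sqrt B]$ and none of the other six vertices. Removing the edge leaves a cylinder of circumference $4a$ and height $\min(b,d)$ for the pull-back
\[
\frac{4(w^2-r)\,dw^2}{(w^4-10w^2+1)(3w^4+2w^2+3)}
\]
of $q_r$, and its core is an edge curve. The poles of this differential are simple and lie at the vertices, so Theorem~\ref{thm:jenkins} applies.
\end{proof}

\subsection{Letting the parameter tend to infinity}

Let $\omega$ be the measure $|dz|/\sqrt{|G(z)|}$ on $\RR$, so that $\sqrt{|q_r|}=\sqrt{|z-r|}\,\omega$. Let $a_\infty$, $b_\infty$ and $d_\infty$ be the $\omega$-measures of $(0,B)$, $(B,C)$ and $(-\infty,0)$.

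\begin{lem} \label{lem:limits}
We have
\[
a_\infty<\frac{\pi}{M(\sqrt{24},\sqrt{32})},\qquad b_\infty=\frac{\pi}{M(\sqrt8,\sqrt{32})},\qquad d_\infty=\frac{\pi}{M(2,6)}.
\]
\end{lem}

\begin{proof}
Since $G(1/z)=G(z)/z^6$, the involution $z\mapsto1/z$ exchanges $\omega$ and $|z|\,\omega$. It preserves $(B,C)$ and $(-\infty,0)$, so on these two intervals we may integrate the average $\sigma=\frac12(1+|z|)\,\omega$ in place of $\omega$. On $(0,B)$ we use $\omega<2\sigma$.

Put $s=|z|^{1/2}-|z|^{-1/2}$. Then $z+1/z=\pm(s^2+2)$ according to the sign of $z$, and $|ds|=\frac12(1+|z|)|z|^{-3/2}|dz|$, so
\[
\sigma=\frac{|ds|}{\sqrt{|z+1/z-10|\,|3(z+1/z)+2|}}.
\]
The points $B$ and $C$ correspond to $s=-\sqrt8$ and $s=\sqrt8$. The substitutions $s=\sqrt8/\sin\theta$, $s=\sqrt8\sin\theta$ and $s=\sqrt{12}\tan\theta$ give, in turn,
\begin{align*}
a_\infty&<2\int_{-\infty}^{-\sqrt8}\frac{ds}{\sqrt{(s^2-8)(3s^2+8)}}
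=\int_{-\pi/2}^{\pi/2}\frac{d\theta}{\sqrt{24\cos^2\theta+32\sin^2\theta}},\\
b_\infty&=\int_{-\sqrt8}^{\sqrt8}\frac{ds}{\sqrt{(8-s^2)(3s^2+8)}}
=\int_{-\pi/2}^{\pi/2}\frac{d\theta}{\sqrt{8\cos^2\theta+32\sin^2\theta}},\\
d_\infty&=\int_{-\infty}^{\infty}\frac{ds}{\sqrt{(s^2+12)(3s^2+4)}}
=\int_{-\pi/2}^{\pi/2}\frac{d\theta}{\sqrt{4\cos^2\theta+36\sin^2\theta}}.
\end{align*}
Now apply \eqref{eq:gauss}.
\end{proof}

\begin{prop} \label{prop:edge}
The extremal length $E$ of the edge curves equals \eqref{eq:main}, and $E<m$.
\end{prop}

\begin{proof}
The arithmetic mean of $2$ and $6$ is $4$, and so is the geometric mean of $\sqrt8$ and $\sqrt{32}$. Lemma~\ref{lem:limits} thus gives
\[
b_\infty<\frac\pi4<d_\infty.
\]
By dominated convergence, $b(r)$ and $d(r)$ are continuous, and
\[
\frac{d(r)-b(r)}{\sqrt{|r|}}\longrightarrow d_\infty-b_\infty>0 \quad\text{as } r\to-\infty.
\]
For $r$ near $0$ the difference is negative, since $d(r)\leq\sqrt{|r|}\,d_\infty$ and $b(r)\geq\sqrt B\,b_\infty$. Hence $b(r_0)=d(r_0)$ for some $r_0<0$. By Corollary~\ref{cor:edge}, the infimum \eqref{eq:main} is attained at $r_0$ and equals $E$.

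The weight $\sqrt{z-r_0}$ is less than $\sqrt{B-r_0}$ on $(0,B)$ and greater than it on $(B,C)$. Therefore
\[
E=\frac{4a(r_0)}{b(r_0)}<\frac{4a_\infty}{b_\infty}<\frac{4M(\sqrt8,\sqrt{32})}{M(\sqrt{24},\sqrt{32})}=\frac{4M(1,2)}{M(\sqrt3,2)}=m. \qedhere
\]
\end{proof}

\section{Lower bounds from partitions of the vertices} \label{sec:lower}

We now compare an arbitrary simple closed curve with one of the curves already studied.

\begin{lem} \label{lem:partition}
Let $Q\subset\CHAT$ be finite, and let $\alpha$ and $\gamma$ be essential simple closed curves in $Y=\CHAT\setminus Q$ that induce the same partition of $Q$. If they are not homotopic, then $\el(\alpha,Y)\el(\gamma,Y)\geq16$.
\end{lem}

\begin{proof}
Take simple transverse representatives with $i(\alpha,\gamma)$ crossings. This number is even, so by Theorem~\ref{thm:minsky} it suffices to exclude $0$ and $2$.

If the curves are disjoint, they cut the sphere into an annulus and two disks, each disk containing punctures. The partitions agree only if the annulus contains no puncture, and then the curves are homotopic.

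If they cross twice, they cut the sphere into four bigons, each of which is the intersection of a side of $\alpha$ with a side of $\gamma$. Since the partitions agree, two of the bigons contain no puncture. Pushing $\gamma$ across one of these removes both crossings, which contradicts minimality.
\end{proof}

\begin{lem} \label{lem:coloring}
Color the vertices of the cube black and white, using each color at least twice. Then either one color class consists of the two ends of an edge, or there are sets $S_1$ and $S_2$ as in Proposition~\ref{prop:models} with $S_1$ of one color and $S_2$ of the other.
\end{lem}

\begin{proof}
The vertices form two regular tetrahedra $T$ and $-T$, which the antipodal map exchanges. Two vertices are the ends of a face diagonal exactly when they lie in the same tetrahedron. In particular, any three vertices include the ends of a face diagonal. Assume that configuration (1) does not occur.

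Suppose first that some antipodal pair has a single color, say black. Then no face diagonal has two white ends, so there are exactly two white vertices, and they are adjacent or antipodal. If they were antipodal, they would form configuration (1) with two of the six black vertices. So they are the ends of an edge.

Suppose now that antipodal vertices always have different colors. After exchanging the colors if necessary, $T$ has four, three or two black vertices. If it has four, then $-T$ is white and any face gives configuration (2). If it has three and $t\in T$ is white, then the black vertices are $-t$ and its three neighbors, which is configuration (3). If it has two, these and the antipodes of the other two vertices of $T$ form a face, which is configuration (4).
\end{proof}

\begin{prop} \label{prop:lower}
If $\gamma$ is an essential simple closed curve in $X$ that is not homotopic to an edge curve, then $\el(\gamma,X)\geq m$.
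\end{prop}

\begin{proof}
Color the vertices according to the side of $\gamma$ on which they lie, and apply Lemma~\ref{lem:coloring}. If $\gamma$ induces the same partition as an edge curve, then Lemma~\ref{lem:partition}, Proposition~\ref{prop:edge} and \eqref{eq:msmall} give
\[
\el(\gamma,X)\geq 16/E>16/m>m.
\]

Otherwise, $\gamma$ separates two sets $S_1$ and $S_2$ as in Proposition~\ref{prop:models}. Let $Y$ be the cube punctured only at $S_1\cup S_2$, and let $\lambda\in[m,16/m]$ be the extremal length of the model curve given by that proposition. The model curve and $\gamma$ are both essential in $Y$ and induce the same partition. By \eqref{eq:fill} and Lemma~\ref{lem:partition},
\[
\el(\gamma,X)\geq\el(\gamma,Y)\geq\min(\lambda,16/\lambda)\geq m. \qedhere
\]
\end{proof}

\section{Finishing the proof} \label{sec:last}

\begin{proof}[Proof of Theorems~\ref{thm:gap} and~\ref{thm:main}]
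The two inequalities in Theorem~\ref{thm:gap} are Propositions~\ref{prop:edge} and~\ref{prop:lower}, and the value for the face curves is case (4) of Proposition~\ref{prop:models}. By Theorem~\ref{thm:simple}, the extremal length systole of $X$ is attained, and only by simple curves. It is therefore attained by the edge curves and no others. The twelve edge curves are pairwise non-homotopic, since they induce different partitions, and their extremal length is \eqref{eq:main} by Proposition~\ref{prop:edge}.
\end{proof}

\end{document}
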